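\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ox}{\otimes}
\newcommand{\nat}{\natural}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Hopf actions and identities of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hopf algebras $H$, over any field, with the following
property: a Lie algebra on which $H$ acts through a finite dimensional algebra
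of operators satisfies a polynomial identity as soon as its invariants do.
They are the Hopf algebras whose finite dimensional modules are all
semisimple. For finite dimensional $H$, this answers the Lie case of a
question of Bahturin. For an arbitrary $H$, we obtain the same conclusion
from an identity on the smallest submodule whose quotient has no trivial
composition factor. The main tool is a pigeonhole principle for tensor
products of modules, valid over every Hopf algebra.
\end{abstract}

\maketitle

\section*{Introduction}

{\em Polynomial identities} often pass from a subalgebra of fixed points to
the whole algebra. Let a finite group, whose order is invertible in the ground
field, act on an associative algebra. Bergman and Isaacs proved in \cite{BI}
that the algebra is nilpotent if its fixed subalgebra is so, and Kharchenko
proved in \cite{Kh} the analogous statement about the existence of a
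polynomial identity. The counterpart for algebras graded by a finite group is
due to Bergen and Cohen \cite{BC}.

For {\em Lie algebras}, the graded problem was raised by Zalesskii and solved
by Bahturin and Zaicev in \cite{BZ}: a Lie algebra graded by a finite group
satisfies an identity whenever its neutral component does. This also covers
solvable groups of automorphisms of invertible order. Linchenko \cite{Lin},
working with Hopf actions, removed the solvability assumption.

Gradings by finite groups, automorphisms and derivations are all instances of
actions of Hopf algebras. Accordingly, Bahturin asked in \cite{Bah} for which
finite dimensional Hopf algebras $H$ an identity of the invariants forces an
identity of the algebra. In the associative case, Bahturin and Linchenko
\cite{BL} related this property to a nilpotence condition and showed that it
requires $H$ to be semisimple. In the Lie case, the positive results known to
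us concern group algebras, their duals, and what can be reduced to these. The
work of Gordienko \cite{Gor} allows any semisimple Hopf algebra in
characteristic zero, but it concerns the growth of identities of finite
dimensional Lie algebras, where their existence is automatic.

In this paper we answer Bahturin's question for Lie algebras: the finite
dimensional Hopf algebras in question are exactly the semisimple ones. In fact
we do not need $H$ to be finite dimensional. Following \cite{BCF}, we say that
$H$ {\em acts finitely} on $L$ if its image in $\End(L)$ is finite
dimensional. We prove that identities pass from $L^H$ to $L$, for all such
actions, if and only if every finite dimensional $H$-module is semisimple.
Semisimplicity serves only to identify $L^H$ with another submodule $L^\nat$,
the smallest one for which $L/L^\nat$ has no trivial composition factor. With
$L^\nat$ in place of $L^H$, the implication holds for {\em every} Hopf algebra.

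In Section \ref{sec:large} we consider a semistability condition on subspaces,
and show that it is preserved on tensoring with a module. We use an extremal
subspace in the manner of Harder and Narasimhan \cite{HN}; compare the theory
of filtered spaces in \cite{FW}. In place of translation by group elements we
twist by comodules, a device familiar from \cite{SVO}. There is in general no
integral with which to average, so we take means over the tensor powers of a
single comodule.

In Section \ref{sec:pigeon} we deduce a pigeonhole principle. For gradings by
a finite group, it reduces to the fact that some value recurs many times among
the partial products of a long sequence of group elements.

In Section \ref{sec:Lie} we prove the results on Lie algebras, with an
explicit bound on the degree of the identity. The lexicographic rewriting used
there follows the scheme of \cite{BZ} and \cite{Lin}, and the count of the
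words which cannot be rewritten goes back to Razmyslov \cite{Raz}. We include
proofs of both. Section \ref{sec:examples} describes some special cases, among
them finite groups in arbitrary characteristic and semisimple Lie algebras of
derivations.

\subsection*{Notation and conventions.}
We work over an arbitrary field $k$. Throughout, $H$ is a Hopf algebra with
comultiplication $h\mapsto h_1\ox h_2$, counit $\varepsilon$ and antipode $S$,
which need not be bijective. Modules are left $H$-modules, and comodules are
right $H$-comodules, with coaction $x\mapsto x_0\ox x_1$. Their tensor products
carry the diagonal structures. The {\em invariants} of a module $M$ form the
submodule $M^H=\{v\mid hv=\varepsilon(h)v \text{ for all } h\}$.

For finite dimensional modules $N$ and $M$, the space
$\Hom(N,M)\cong M\ox N^*$ is a module via $(h\cdot f)(v)=h_1f(S(h_2)v)$. Its
invariants are the $H$-linear maps.

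An {\em $H$-module Lie algebra} is a Lie algebra $L$ which is a module in such
a way that $h[a,b]=[h_1a,h_2b]$. A subspace of a Lie algebra {\em satisfies an
identity of degree $d$} if some non-zero multilinear element of degree $d$ of
the free Lie algebra vanishes on it. By the usual linearization, nothing is
lost by requiring multilinearity.


\section{Large subspaces and their tensor products}
\label{sec:large}

In this section, all modules, comodules and auxiliary vector spaces are finite
dimensional.

\begin{definition}\label{def:large}
Let $M$ be a module, $E$ a vector space and $B$ a subspace of $M\ox E$. For a
quotient module $Q$ of $M$, write $B_Q$ for the image of $B$ in $Q\ox E$. For
a real number $c$, we call $B$ {\em $c$-large} if
$$
\dim B_Q\geq c\dim Q \qquad\text{for every quotient module $Q$ of $M$.}
$$
\end{definition}

The subspace $B$ is not required to be stable under $H$. If $B$ is $c$-large,
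then clearly so is each $B_Q$. The following, less obvious, permanence
property is the subject of this section.

\begin{theorem}\label{thm:tensor}
If $B\subseteq M\ox E$ is $c$-large then, for any module $V$, the subspace
$V\ox B\subseteq (V\ox M)\ox E$ is $c$-large.
\end{theorem}

Two ingredients enter the proof. The first one concerns real valued functions
$\delta$ on the set of subspaces of a vector space which are {\em
supermodular}; that is, which obey
$$
\delta(U\cap U')+\delta(U+U')\geq \delta(U)+\delta(U').
$$

\begin{lemma}\label{lem:max}
A bounded supermodular function attains its supremum. Among the subspaces at
which it does so, one is contained in all the others.
\end{lemma}

\begin{proof}
Let $\delta^*$ be the supremum. By supermodularity,
\begin{equation}\label{eq:meet}
\delta(U\cap U')\geq \delta(U)+\delta(U')-\delta^*.
\end{equation}
Let $s$ be the least integer such that $\delta^*$ is also the supremum over
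the subspaces of dimension $s$. Choose $\eta>0$ so that
$\delta(U)\leq\delta^*-2\eta$ whenever $\dim U<s$. If $U$ and $U'$ have
dimension $s$ and values greater than $\delta^*-\eta$, then \eqref{eq:meet}
gives $\dim(U\cap U')\geq s$, so $U=U'$. Hence there is exactly one such
subspace $U_0$, and $\delta(U_0)=\delta^*$. If also $\delta(U)=\delta^*$, then
$\delta(U\cap U_0)=\delta^*$ by \eqref{eq:meet}, so that $U_0\subseteq U$.
\end{proof}

The second ingredient is the family of linear maps
$$
w_{X,M}:X\ox M\to X\ox M,\qquad x\ox v\mapsto x_0\ox x_1v,
$$
defined for any comodule $X$ and module $M$. They are natural in $M$ and
bijective, with inverse $x\ox v\mapsto x_0\ox S(x_1)v$. We use the same symbol
for the map acting on the indicated factors of a longer tensor product. Then
\begin{equation}\label{eq:w}
w_{X,V\ox M}=w_{X,V}\circ w_{X,M}
\qquad\text{and}\qquad
w_{X\ox Y,M}=w_{X,M}\circ w_{Y,M},
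\end{equation}
for any modules $V,M$ and comodules $X,Y$.

Fix $B\subseteq M\ox E$. For a vector space $P$, a {\em subspace}
$U\subseteq P\ox M$ and a non-zero comodule $X$, put
$$
b_X(U):=\frac1{\dim X}\,
\dim\{z\in X\ox U\ox E\mid w_{X,M}(z)\in X\ox P\ox B\}.
$$
Subspaces of $M$ are included as the case $P=k$.

\begin{lemma}\label{lem:b}
The functions $b_X$ have the following properties.
\begin{itemize}
\item[(i)] On the subspaces of $P\ox M$, the function $b_X$ is supermodular
and $\GL(P)$-invariant, with values between $0$ and $\dim P\dim B$.
\item[(ii)] For any subspace $U\subseteq M$, we have
$b_X(P\ox U)=\dim P\cdot b_X(U)$.
\item[(iii)] For any module $V$ and any submodule $N\subseteq V\ox M$, we have
$$b_X(N)=\dim\big((V\ox B)\cap(N\ox E)\big).$$
\item[(iv)] For any subspace $U\subseteq M$ and any non-zero comodule $Y$, the
subspace $w_{Y,M}(Y\ox U)$ of $Y\ox M$ satisfies
$$b_X\big(w_{Y,M}(Y\ox U)\big)=\dim Y\cdot b_{X\ox Y}(U).$$
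\end{itemize}
\end{lemma}

\begin{proof}
Write $Z(U)$ for the space whose dimension occurs in the definition of
$b_X(U)$.

(i) and (ii). Supermodularity follows from $Z(U\cap U')=Z(U)\cap Z(U')$ and
$Z(U+U')\supseteq Z(U)+Z(U')$. The other claims hold because $w_{X,M}$ is
bijective and does not act on the factor $P$.

(iii). The map $w_{X,V}$ takes $X\ox V\ox B$ onto itself. By the first
identity in \eqref{eq:w}, we may therefore replace $w_{X,M}$ by $w_{X,V\ox M}$
in the definition of $Z(N)$. Since $N$ is a submodule, $w_{X,V\ox M}$ takes
$X\ox N\ox E$ onto itself. Hence it maps $Z(N)$ bijectively onto
$X\ox\big((V\ox B)\cap(N\ox E)\big)$.

(iv). By the second identity in \eqref{eq:w}, $w_{Y,M}$ maps the space
defining $b_{X\ox Y}(U)$ bijectively onto the space defining
$b_X(w_{Y,M}(Y\ox U))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tensor}]
The coalgebra $H$ is the directed union of its finite dimensional
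subcoalgebras. So we can choose a non-zero finite dimensional subcoalgebra $Y$
with the same image in $\End(M)$ as $H$. Regard $Y$ as a comodule. For any $P$
and any subspace $U\subseteq P\ox M$, put
$$
b(U):=\lim_n \frac1n\sum_{j=0}^{n-1}b_{Y^{\ox j}}(U)
\qquad\text{and}\qquad
\delta(U):=b(U)-c\dim U,
$$
where the limit of this bounded sequence is taken along one fixed
non-principal ultrafilter. Properties (i)--(iii) of Lemma \ref{lem:b} pass to
$b$. In particular, $\delta$ is bounded and supermodular for each $P$.
Shifting $j$ by one does not change the limit, so (ii) and (iv) give
\begin{equation}\label{eq:delta}
\delta(P\ox U)=\dim P\cdot\delta(U),\qquad
\delta\big(w_{Y,M}(Y\ox U)\big)=\dim Y\cdot\delta(U),
\end{equation}
for all subspaces $U\subseteq M$. By (iii), for a submodule $N\subseteq V\ox M$
with quotient $Q$,
\begin{equation}\label{eq:large}
\delta(V\ox M)-\delta(N)=\dim (V\ox B)_Q-c\dim Q.
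\end{equation}
This holds for any module $V$, including the trivial module $k$.

Let $U_0$ be the smallest maximizer of $\delta$ among the subspaces of $M$,
provided by Lemma \ref{lem:max}. For $P\neq 0$, the smallest maximizer among
the subspaces of $P\ox M$ is stable under $\GL(P)$. Since $\GL(P)$ spans
$\End(P)$, it has the form $P\ox U$. By the first identity in
\eqref{eq:delta}, it is equal to $P\ox U_0$.

Now take $P=Y$. By the second identity in \eqref{eq:delta}, the subspace
$w_{Y,M}(Y\ox U_0)$ is a maximizer, so it contains $Y\ox U_0$. The two spaces
have the same dimension, hence they are equal. Applying $\varepsilon$ to the
first factor, we find that $YU_0\subseteq U_0$. By the choice of $Y$, this
says that $U_0$ is a submodule.

Since $B$ is $c$-large, \eqref{eq:large} for $V=k$ now gives
$\delta(U_0)\leq\delta(M)$. Thus for any $V$ and any submodule $N$ of $V\ox M$,
$$
\delta(N)\leq\delta(V\ox U_0)=\dim V\cdot\delta(U_0)
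\leq\dim V\cdot\delta(M)=\delta(V\ox M).
$$
In view of \eqref{eq:large}, $V\ox B$ is $c$-large.
\end{proof}


\section{Trivial factors in long tensor products}
\label{sec:pigeon}

Here we show that, once the types of its final segments are restricted, a
sufficiently long tensor product is spanned by tensors in which several
adjacent intervals are invariant. For modules which are not semisimple, the
invariants have to be replaced by a larger submodule.

We say that a locally finite module has {\em no trivial factor} if none of its
subquotients is the trivial module $k$. Such modules are closed under
submodules, quotients and direct sums, and they have no non-zero invariants.

\begin{definition}\label{def:nat}
For a locally finite module $M$, we denote by $M^\nat$ the intersection of all
submodules $N$ such that $M/N$ has no trivial factor.
\end{definition}

\begin{lemma}\label{lem:nat}
Let $M$ and $M'$ be locally finite modules.
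\begin{itemize}
\item[(i)] The module $M/M^\nat$ has no trivial factor.
\item[(ii)] Any $H$-linear map $f:M\to M'$ takes $M^\nat$ into $M'^\nat$.
\item[(iii)] If $M$ is semisimple, then $M^\nat=M^H$.
\end{itemize}
\end{lemma}

\begin{proof}
A finite dimensional submodule of $M/M^\nat$ embeds in a finite direct sum of
modules $M/N$ as in Definition \ref{def:nat}. This proves (i). Part (ii)
follows, since $M/f^{-1}(M'^\nat)$ embeds in $M'/M'^\nat$. Part (iii) is read
off from the isotypic decomposition.
\end{proof}

For modules $V_1,\dots,V_{m+1}$ and $1\leq i\leq j\leq m+1$, we use the
abbreviations
$$
V_{i,j}:=V_i\ox\cdots\ox V_{j-1}
\qquad\text{and}\qquad
T_i:=V_i\ox\cdots\ox V_{m+1},
$$
with $V_{i,i}=k$. Thus $T_i=V_{i,j}\ox T_j$.

\begin{theorem}\label{thm:pigeon}
Let $I$ be an ideal of $H$ of finite codimension $D\geq 1$, let $d\geq1$, and
put $m:=dD$. For any finite dimensional modules $V_1,\dots,V_{m+1}$, the
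module $T_1$ is the sum of the submodules
\begin{equation}\label{eq:typeA}
V_{1,j}\ox IT_j,\qquad 1\leq j\leq m+1,
\end{equation}
and
\begin{equation}\label{eq:typeB}
V_{1,i_0}\ox V_{i_0,i_1}^\nat\ox\cdots\ox V_{i_{d-1},i_d}^\nat\ox T_{i_d},
\qquad 1\leq i_0<\cdots<i_d\leq m+1.
\end{equation}
\end{theorem}

\begin{proof}
Let $M_1$ be the quotient of $T_1$ by all these submodules. We shall construct
an $(m+1)$-large subspace of $M_1\ox E$, for a space $E$ of dimension $m$.
This gives $(m+1)\dim M_1\leq m\dim M_1$, and so $M_1=0$.

For $1\leq i\leq m+1$ and $s\geq0$, define submodules of $T_i$ by
$$
T_i^0:=T_i,\qquad
T_i^{s+1}:=\sum_{j>i}V_{i,j}^\nat\ox T_j^s,\qquad
K_i:=\sum_{j\geq i}V_{i,j}\ox(IT_j+T_j^d),
$$
where $j$ runs up to $m+1$. Put $M_i:=T_i/K_i$, which for $i=1$ is the module
above, and let $M_i^s$ be the image of $T_i^s$ in $M_i$. Then $IM_i=0$,
$M_i^0=M_i$ and $M_i^d=0$. Since $V_{i,j}\ox K_j\subseteq K_i$, the identity
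map of $T_i$ induces an $H$-linear surjection $\mu_{i,j}:V_{i,j}\ox M_j\to M_i$.
These surjections are compatible with composition, and
\begin{equation}\label{eq:level}
\mu_{i,j}(V_{i,j}^\nat\ox M_j^s)\subseteq M_i^{s+1}\qquad\text{for } i<j.
\end{equation}

Let $R:=H/I$. For a finite dimensional module $M$ annihilated by $I$, consider
the linear map
$$
\rho:M\to\Hom(R,M)\cong M\ox R^*,\qquad \rho(v)(r):=rv.
$$
It is injective and natural in $M$. Each $\rho(v)$ is $H$-linear, hence it is
an invariant element of $M\ox R^*$. Introduce the submodules
$$
C_i^s:=\sum_{j>i}(\mu_{i,j}\ox R^*)\big(V_{i,j}\ox\rho(M_j^s)\big)
\qquad\text{and}\qquad
B_i^s:=C_i^s+\rho(M_i^s)
$$
of $M_i\ox R^*$. Put $E:=(R^*)^{\oplus d}$, a space of dimension $m$, and
$$
C_i:=\bigoplus_{s=0}^{d-1}C_i^s\subseteq M_i\ox E,\qquad
B_i:=\bigoplus_{s=0}^{d-1}B_i^s\subseteq M_i\ox E.
$$
Since $C_{m+1}=0$ is $0$-large, the following two claims show that $B_1$ is
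$(m+1)$-large.
\begin{itemize}
\item[(a)] If $i\leq m$ and $B_{i+1}$ is $c$-large, then $C_i$ is $c$-large.
\item[(b)] If $C_i$ is $c$-large, then $B_i$ is $(c+1)$-large.
\end{itemize}

By construction, $C_i$ is the image of $V_i\ox B_{i+1}$ under
$\mu_{i,i+1}\ox E$. So (a) follows from Theorem \ref{thm:tensor}.

For (b), take a quotient module $Q$ of $M_i$, and let $Q^s$ be the image of
$M_i^s$ in it. By naturality, $\rho(M_j^s)\subseteq M_j^s\ox R^*$. Hence by
\eqref{eq:level}, the image of $C_i^s$ in $(Q/Q^{s+1})\ox R^*$ is a quotient
of
$$
\bigoplus_{j>i}\,(V_{i,j}/V_{i,j}^\nat)\ox\rho(M_j^s).
$$
As $H$ acts trivially on $\rho(M_j^s)$, this module has no trivial factor. So
that image contains no non-zero invariant.

Suppose now that $q\in Q$ and $\rho(q)\in (C_i^s)_Q$. The image of $\rho(q)$
in $(Q/Q^{s+1})\ox R^*$ is the invariant element $\rho(q+Q^{s+1})$, so it
vanishes. By injectivity of $\rho$, we get $q\in Q^{s+1}$. Since
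$(B_i^s)_Q=(C_i^s)_Q+\rho(Q^s)$, it follows that
$$
\dim (B_i^s)_Q\geq\dim (C_i^s)_Q+\dim Q^s-\dim Q^{s+1}.
$$
Summing over $0\leq s<d$, and using $Q^0=Q$ and $Q^d=0$, we obtain
$\dim(B_i)_Q\geq\dim(C_i)_Q+\dim Q$. This proves (b).
\end{proof}

\begin{remark}
Let $H$ be the algebra of functions on a group $G$ of order $D$, let $I=0$,
and let each $V_i$ be one dimensional, of degree $g_i\in G$. Then Theorem
\ref{thm:pigeon} says that some value occurs $d+1$ times among the $dD+1$
products $g_ig_{i+1}\cdots g_{m+1}$.
\end{remark}


\section{Identities of the invariants vs identities of the Lie algebra}
\label{sec:Lie}

We are now in a position to treat Bahturin's question.

\begin{theorem}\label{thm:main}
For a Hopf algebra $H$ over any field, the following are equivalent.
\begin{itemize}
\item[(1)] Every finite dimensional $H$-module is semisimple.
\item[(2)] Every $H$-module Lie algebra $L$ on which $H$ acts finitely, and
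for which $L^H$ satisfies an identity, itself satisfies an identity.
\item[(3)] Every $H$-module Lie algebra $L$ on which $H$ acts finitely, and
for which $L^H$ is abelian, satisfies an identity.
\end{itemize}
In particular, for a finite dimensional $H$, identities pass from $L^H$ to $L$
for all $H$-module Lie algebras $L$ if and only if $H$ is semisimple.
\end{theorem}

Evidently (2) implies (3). That (3) implies (1) is seen from a direct
construction:

\begin{proposition}\label{prop:converse}
If some finite dimensional module is not semisimple, then $H$ acts finitely on
an $H$-module Lie algebra which has abelian invariants and satisfies no
identity.
\end{proposition}

\begin{proof}
Take a non-split surjection $M\to N$ of finite dimensional modules. Let
$P\subseteq\Hom(N,M)$ be the preimage of the line spanned by the identity map
in $\Hom(N,N)$. We get an $H$-linear surjection $\lambda:P\to k$. An invariant
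element with $\lambda\neq0$ would be a multiple of an $H$-linear section, so
$\lambda(P^H)=0$.

Let $F$ be the free Lie algebra of countable rank. Let $A$ be its universal
enveloping algebra, regarded as an $F$-module by left multiplication. Equip
$F\oplus(P\ox A)$ with the semidirect product bracket
$$
[(f,\xi),(f',\xi')]:=([f,f'],\,f\xi'-f'\xi).
$$
Let $H$ act trivially on $F$ and on $A$, and in the given way on $P$. This
makes $F\oplus(P\ox A)$ into an $H$-module Lie algebra on which $H$ acts
finitely. Since $[f,f']=ff'-f'f$ in $A$, the submodule
$$
L:=\{(f,\xi)\mid(\lambda\ox A)(\xi)=f\}
$$
is a Lie subalgebra. It maps onto $F$, so it satisfies no identity. If
$(f,\xi)\in L^H$, then $\xi\in P^H\ox A$ and hence $f=0$. Therefore $L^H$ is
abelian.
\end{proof}

The remaining implication requires some combinatorics. By a {\em word} we mean
a finite sequence of distinct positive integers, and a {\em permutation} of
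length $n$ is a word with letters $1,\dots,n$. Permutations of the same length
are ordered lexicographically.

\begin{definition}\label{def:dec}
A word is {\em $m$-decomposable} if it is a concatenation
$a\,u_1\cdots u_m\,a'$ in which
\begin{itemize}
\item each $u_j$ is non-empty and begins with its largest letter;
\item the first letters of $u_1,\dots,u_m$ form a decreasing sequence.
\end{itemize}
The words $a$ and $a'$ may be empty. We denote by $g_m(n)$ the number of
permutations of length $n$ which are not $m$-decomposable.
\end{definition}

Define entire functions, with non-negative Taylor coefficients, by
$$
G_1(z):=1,\qquad G_m(z):=\exp\int_0^zG_{m-1}(t)\,dt .
$$

\begin{lemma}\label{lem:count}
For all $m\geq1$, $n\geq 0$ and $z>0$, we have
$g_m(n)\leq n!\,G_m(z)z^{-n}$.
\end{lemma}

\begin{proof}
We show by induction on $m$ that $\sum_n g_m(n)z^n/n!$ is dominated by $G_m$
coefficientwise. For $m=1$ only the empty word contributes.

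For $m>1$, cut a permutation in front of each letter which exceeds all earlier
ones. This writes it as $l_1a_1\cdots l_ra_r$, where the letters $l_j$ increase
and all letters of the word $a_j$ are smaller than $l_j$. The permutation is
determined by the unordered set of blocks $l_ja_j$. If some
$a_j=a\,u_2\cdots u_m\,a'$ is $(m-1)$-decomposable, then the choice $u_1:=l_ja$
shows that the permutation is $m$-decomposable. So for the permutations being
counted, there are at most $g_{m-1}(s-1)$ possible blocks on a given set of $s$
letters. The exponential generating function of these numbers is dominated by
$\int_0^zG_{m-1}$, and the exponential formula completes the induction.
\end{proof}

Let $L$ be an $H$-module Lie algebra annihilated by an ideal $I$ of finite
codimension $D\geq1$, and put $R:=H/I$. For a permutation $\sigma$ of length
$n$, define a linear map $\Phi_\sigma$ from $R^{\ox(n+1)}$ to the space of
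multilinear maps $L^{n+1}\to L$ by
$$
\Phi_\sigma(r^1\ox\cdots\ox r^{n+1})(v_1,\dots,v_{n+1}):=
\ad(r^1v_{\sigma(1)})\cdots\ad(r^nv_{\sigma(n)})(r^{n+1}v_{n+1}).
$$
Its image is denoted by $F_\sigma$, so that $\dim F_\sigma\leq D^{n+1}$.

\begin{lemma}\label{lem:rewrite}
Suppose that the subspace $L^\nat$ satisfies an identity of degree $d$. If
$\sigma$ is $dD$-decomposable, then
$F_\sigma\subseteq\sum_{\tau<\sigma}F_\tau$.
\end{lemma}

\begin{proof}
We begin with three observations. First, the bracket $L\ox L\to L$ is
$H$-linear. Hence for fixed $v_1,\dots,v_l\in L$, and any fixed way of
bracketing $l$ elements without changing their order, the map
\begin{equation}\label{eq:eval}
R^{\ox l}\to L,\qquad
r^1\ox\cdots\ox r^l\mapsto\text{the bracket of } r^1v_1,\dots,r^lv_l,
\end{equation}
is $H$-linear. It therefore annihilates $I\cdot R^{\ox l}$ and, by Lemma
\ref{lem:nat}, it takes $(R^{\ox l})^\nat$ into $L^\nat$.

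Second, by induction on $l$, there are integers $e_\pi$ such that
\begin{equation}\label{eq:expand}
\ad[\dots[[x_1,x_2],x_3],\dots,x_l]=\ad x_1\cdots\ad x_l+
\sum_{\pi(1)\neq1}e_\pi\ad x_{\pi(1)}\cdots\ad x_{\pi(l)}
\end{equation}
in every Lie algebra.

Third, the identity of $L^\nat$ expands to a non-zero multilinear element of
the free associative algebra. After renumbering the variables and rescaling,
the monomial $x_1\cdots x_d$ has coefficient $1$ in it. Applying $\ad$, we get
scalars $c_\pi$ such that
\begin{equation}\label{eq:identity}
\ad z_1\cdots\ad z_d=\sum_{\pi\neq\mathrm{id}}c_\pi
\ad z_{\pi(1)}\cdots\ad z_{\pi(d)}
\qquad\text{for } z_1,\dots,z_d\in L^\nat,
\end{equation}
as operators on the whole of $L$.

Now put $m:=dD$ and write $\sigma=a\,u_1\cdots u_m\,a'$ as in Definition
\ref{def:dec}. Denoting by $|u|$ the length of a word $u$, apply Theorem
\ref{thm:pigeon} to
$$
V_j:=R^{\ox|u_j|}\quad(1\leq j\leq m),\qquad V_{m+1}:=R^{\ox(|a'|+1)}.
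$$
Then $R^{\ox(n+1)}=R^{\ox|a|}\ox T_1$. In $\Phi_\sigma$, the factor $T_j$ enters
through a single right-normed bracket. So by the first observation,
$\Phi_\sigma$ vanishes on the summands coming from \eqref{eq:typeA}.

It remains to treat the summands coming from \eqref{eq:typeB}. Fix
$i_0<\cdots<i_d$, and let $y_s$ be the concatenation of the words $u_j$ with
$i_{s-1}\leq j<i_s$, for $1\leq s\leq d$. Then
$\sigma=y_0\,y_1\cdots y_d\,y_{d+1}$ for suitable words $y_0$ and $y_{d+1}$.
For $1\leq s\leq d$, the first letter of $y_s$ is the largest letter of
$y_s\cdots y_d$. The summand in question is spanned by tensors
$$
t=t_0\ox t_1\ox\cdots\ox t_d\ox t_{d+1},\qquad
t_s\in(R^{\ox|y_s|})^\nat\quad(1\leq s\leq d),
$$
with $t_0\in R^{\ox|y_0|}$ and $t_{d+1}\in R^{\ox(|y_{d+1}|+1)}$.

For $v_1,\dots,v_{n+1}\in L$, let $z_s$ be the value at $t_s$ of the map
\eqref{eq:eval}, formed with the left-normed bracket and with the elements
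$v_i$ indexed by the word $y_s$. Then $z_s\in L^\nat$ for $1\leq s\leq d$, so
\eqref{eq:identity} applies. Evaluate both of its sides on the right-normed
bracket determined by $t_{d+1}$, and then apply the product of adjoint
operators determined by $t_0$. Finally expand each $\ad z_s$ by
\eqref{eq:expand}. The result is a linear relation between multilinear
functions of $v_1,\dots,v_{n+1}$. Each of its terms lies in $F_\tau$, for a
permutation
$$
\tau=y_0\,y'_{\pi(1)}\cdots y'_{\pi(d)}\,y_{d+1},
$$
where each $y'_s$ is either $y_s$, or a rearrangement of $y_s$ with a smaller
first letter. (The tensor factors of $t$ are permuted along with the letters.)

The term with $\pi=\mathrm{id}$ and all $y'_s=y_s$ is $\Phi_\sigma(t)$. For any
other term, let $s$ be the least index such that $\pi(s)\neq s$ or
$y'_s\neq y_s$. Then $\pi(s)\geq s$. The words $\tau$ and $\sigma$ both begin
with $y_0\cdots y_{s-1}$, and the first letter of $y'_{\pi(s)}$ is smaller than
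that of $y_s$. Thus $\tau<\sigma$, as required.
\end{proof}

We arrive at the following result, in which no assumption is made on $H$.

\begin{theorem}\label{thm:general}
Let $L$ be an $H$-module Lie algebra annihilated by an ideal of $H$ of finite
codimension $D\geq1$. If the subspace $L^\nat$ satisfies an identity of degree
$d$, then $L$ satisfies an identity of degree $n+1$, for any $n$ such that
$$
2^n>D\,G_{dD}(2D).
$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem:rewrite} and induction along the lexicographic order, the
space $\sum_\sigma F_\sigma$ is the sum of those $F_\sigma$ for which $\sigma$
is not $dD$-decomposable. By Lemma \ref{lem:count} with $z=2D$, its dimension
is at most
$$
D^{n+1}g_{dD}(n)\leq n!\,D\,G_{dD}(2D)\,2^{-n}<n!.
$$
So the $n!$ functions $\Phi_\sigma(1\ox\cdots\ox1)$ are linearly dependent.
That is, there are scalars $\alpha_\sigma$, not all zero, such that
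$$
\sum_\sigma\alpha_\sigma\,
[x_{\sigma(1)},[x_{\sigma(2)},\dots,[x_{\sigma(n)},x_{n+1}]\dots]]
$$
vanishes on $L$. This element of the free Lie algebra is non-zero, because
$\alpha_\sigma$ is the coefficient of $x_{\sigma(1)}\cdots x_{\sigma(n)}x_{n+1}$
in its associative expansion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After Proposition \ref{prop:converse}, only (1)$\Rightarrow$(2) is left. If $H$
acts finitely on $L\neq 0$, then $L$ is a sum of finite dimensional modules, so
by (1) it is semisimple. Hence $L^\nat=L^H$ by Lemma \ref{lem:nat}, and Theorem
\ref{thm:general} applies.
\end{proof}


\section{Examples: groups, derivations and quantum permutations}
\label{sec:examples}

We close by spelling out the results in three situations.

\begin{example}
Let $H$ be finite dimensional, and let $e\in H$ be a primitive idempotent with
$\varepsilon(e)=1$. Then $He$ is the projective cover of the trivial module, so
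a module $M$ has no trivial factor if and only if $eM=0$. Therefore
$L^\nat=HeL$. By Theorem \ref{thm:general}, an identity of degree $d$ on $HeL$
yields an identity on $L$ whose degree depends only on $d$ and $\dim H$.

In particular, let a finite group $G$ act by automorphisms on a Lie algebra
$L$, over a field whose characteristic may divide $|G|$. If $L$ has no trivial
composition factor as a $G$-module, then it satisfies an identity whose degree
depends only on $|G|$.
\end{example}

\begin{example}\label{ex:der}
Let $k$ have characteristic zero, and let $\mathfrak g$ be a finite dimensional
split semisimple Lie algebra acting on $L$ by derivations. Assume that $L$ is a
sum of finite dimensional simple $\mathfrak g$-modules, belonging to finitely
many isomorphism classes. Then the enveloping algebra of $\mathfrak g$ acts
finitely, and it satisfies condition (1) of Theorem \ref{thm:main} by Weyl's
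theorem. So $L$ satisfies an identity if and only if $L^{\mathfrak g}$ does.
The theorem of \cite{BZ}, applied to the weight grading modulo a large integer,
needs an identity on the whole zero weight space instead.
\end{example}

\begin{example}
The skew symmetry of the bracket does not force an action to factor through a
cocommutative Hopf algebra. If $H$ acts on a commutative algebra $A$, and
$\mathfrak a$ is a non-zero Lie algebra, then $\mathfrak a\ox A$ is an
$H$-module Lie algebra with the same annihilator as $A$. For $A=k^n$, the
finite quantum permutation groups of \cite{BBN} provide such actions of
semisimple Hopf algebras which are neither commutative nor cocommutative, and
in which no non-zero Hopf ideal acts as zero.
\end{example}

\begin{remark}
The requirement that $H$ act finitely cannot be weakened to local finiteness.
In characteristic zero, let $F=\bigoplus_{n\geq1}F_n$ be the free Lie algebra
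of countable rank, and let $S^n\subseteq k[x,y]$ be the space of forms of
degree $n$. Then $\mathfrak{sl}_2$ acts by derivations, through the second
factor, on the Lie algebra $L:=\bigoplus_{n\geq1}F_n\ox S^n$. The module $L$ is
a sum of non-trivial finite dimensional simple modules, so $L^\nat=0$. However,
$L$ contains the subalgebra $\bigoplus_nF_n\ox x^n\cong F$, and hence it
satisfies no identity.
\end{remark}

\end{document}
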